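\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\lk}{\leftrightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Weak Fano blow-ups of curves]{On the classification of weak Fano blow-ups of curves on Fano threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to deformation the smooth curves on smooth Fano threefolds of Picard number one whose blow-up has nef and big anti-canonical class. They form 193 irreducible families. In 144 of them the general blow-up is weak Fano with small anti-canonical map, and we determine its Sarkisov link. It follows that exactly 84 of the 111 numerical links of type E1-E1 are realizable. The last three open cases do not occur, and neither do two cases previously reported to exist.
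\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. A smooth projective variety is called Fano if its anti-canonical class is ample, and weak Fano if this class is nef and big without being ample. Weak Fano threefolds of Picard number two are the middle terms of the simplest Sarkisov links, and they are also used to construct $G_2$-manifolds, see \cite{CHNP13}.

Let $Y$ be a Fano threefold of Picard number one, and let $\phi\colon X\to Y$ be the blow-up of a smooth irreducible curve $C$ of degree $d$ and genus $g$. If $-K_X$ is nef and big, its multiples define a birational morphism $\psi\colon X\to X'$. If $X$ is weak Fano and $\psi$ is small, the flop of $\psi$ \cite{Ko89} gives a Sarkisov link
$$\xymatrix{X \ar@{-->}[rr] \ar[d]_-{\phi} \ar[rd]^-\psi & & X^+ \ar[ld] \ar[d]^-{\phi^+} \\ Y & X' & Y^+.}$$
Here $X^+$ is smooth and $\phi^+$ is one of the contractions of \cite{Mo82}: a divisorial contraction E1, E2, E3/4 or E5, a fibration $\dP_m$ into del Pezzo surfaces of degree $m$, or a conic bundle $\CB_b$ over $\bP^2$ with discriminant of degree $b$.

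The numerical possibilities were tabulated in \cite{JPR05}, \cite{JPR11} and \cite{CM13}. The table of E1-E1 links in \cite{CM13} has 111 cases. After the work of Arap, Cutrone and Marshburn \cite{ACM17}, twelve of them remained open. Cutrone and Marshburn realized eight of these in \cite{CM24} and case 28 in \cite{CM26}, leaving cases 59, 61 and 80. In these three cases the invariants of $X$ also fit a link ending in a fibration (see \cite{Fu17} for the construction of the del Pezzo fibrations), and it was not known whether both links could occur. The curves with weak Fano blow-up have been described when $Y$ is $\bP^3$ \cite{BL12}, a cubic \cite{BL15} or a quadric \cite{Sch25}; see also \cite{AGP26}. Those papers include criteria for an individual curve, which we do not pursue. We give the classification up to deformation for all seventeen families of $Y$.

\begin{dfn}
The \emph{type} $Y(d,g)$ of a pair $(Y,C)$ consists of the deformation family of $Y$ and the integers $d\ge1$, $g\ge0$. A pair is \emph{admissible} if $-K_X$ is nef and big. A type is admissible if some pair of that type is.
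\end{dfn}

\begin{thm}[=Theorems \ref{high}, \ref{one}, \ref{irr}, \ref{small}]\label{main1}
There are exactly 193 admissible types, listed in the Appendix. The admissible pairs of each type form an irreducible family, in which a general $Y$ occurs. The blow-ups that are weak Fano with small anti-canonical map form exactly 144 irreducible families, one for each type in Table 2.
\end{thm}

\begin{thm}[=Theorem \ref{links}]
If $X$ is weak Fano and $\psi$ is small, then the type of $\phi^+$ depends only on $Y(d,g)$ and is given by Table 2. In particular, an elliptic sextic on a Fano threefold of index one and degree 16 or 18 can only lead to $\dP_6$. A curve of degree 10 and genus 2 on a Fano threefold of degree 22 can only lead to $\CB_4$.
\end{thm}

\begin{cor}\label{main3}
Exactly 84 cases of \cite[Table E1-E1]{CM13} are realizable, each by one irreducible family. The cases that are not realizable are
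$$9, 16, 17, 21, 22, 24\text{--}27, 32, 36, 41, 43, 53, 58\text{--}62, 66, 69, 73, 80, 82, 85, 91, 95.$$
\end{cor}

Thus cases 59, 61 and 80 do not occur. Cases 41 and 69 were reported as realizable in \cite{ACM17}; Remarks \ref{r41} and \ref{r69} explain the discrepancy. As in \cite{ACM17}, we construct curves on K3 surfaces of Picard number two and then extend the surfaces to Fano threefolds. Deformation theory shows that this construction reaches every family. Our proofs do not use the earlier numerical tables.

We use the following notation. Let $H$ be the ample generator of $\Pic(Y)$, and write $-K_Y=rH$ and $rH^3=2n$. The families are $\bP^3$ ($r=4$, $n=2$), the quadric $Q$ ($r=n=3$), the del Pezzo threefolds $V_n$ ($r=2$, $n\le5$), and $X_{2n}$ ($r=1$, $n\le 11$, $n\neq10$). The system $|H|$ is free for $n\ge2$ and very ample for $n\ge3$, see \cite{IP99}. Let $E$ be the exceptional divisor of $\phi$, and put $A=-K_X=rH-E$. Let $N$ be the lattice $\Pic(X)=\bZ H\oplus\bZ E$ with the form $(D,D')\mapsto A\cdot D\cdot D'$. In $N$ we have $H^2=2n$, $H\cdot E=d$ and $E^2=2g-2$. We put
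\begin{gather*}
a=2nr-d,\qquad v=(-K_X)^3=2nr^2-2rd+2g-2,\qquad k=v/2+1,\\
\Delta=d^2-4n(g-1)=a^2-2nv.
\end{gather*}
Thus $A\cdot H=a$ and $A^2=v=2k-2$ in $N$.

\section{Preliminaries}

If $(Y,C)$ is admissible, a general $S\in|A|$ is a smooth K3 surface by a theorem of Reid \cite[Thm.~4.7]{CHNP13}. The classes $H$ and $A$ are nef and big on $S$, so
\begin{equation}\label{pos}
a>0,\qquad v>0,\qquad \Delta\ge0.
\end{equation}
If $S$ contains no fibre of $E\to C$, then $\phi$ embeds $S$ into $Y$. Conversely, suppose that $C$ lies on a smooth $S\in|{-}K_Y|$ and that $rH-C$ is nef and big on $S$. Then $(Y,C)$ is admissible, because an $A$-negative curve would lie on the strict transform of $S$.

For $D=xH+tE\in N$ we have
\begin{equation}\label{disc}
(H\cdot D)^2-2nD^2=t^2\Delta .
\end{equation}
Let $\Delta>0$. Following \cite{ACM17}, a \emph{Knutsen surface} is a K3 surface $S$ with an identification $\Pic(S)=N$ under which $H$ is ample. By surjectivity of the period map, such a surface exists if and only if no class of square $-2$ in $N$ is orthogonal to $H$. When $\Delta>n$, formula \eqref{disc} shows that such a class exists exactly when
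\begin{equation}\label{root}
\Delta=4n\quad\text{and}\quad 2n\mid d .
\end{equation}
The next lemma is a form of \cite[Prop.~4.4]{Knu02}.

\begin{lem}\label{curve}
Let $S$ be a Knutsen surface with $\Delta\ne1$, and let $H,D$ be a basis of $\Pic(S)$ with $H\cdot D>0$ and $D^2\ge-2$. If $(H\cdot D,D^2)=(2n+1,2n)$, then $D$ is not nef and $|D|$ has no irreducible member. Otherwise $|D|$ contains a smooth irreducible curve, and is free when $D^2\ge0$.
\end{lem}

\begin{proof}
In the first case $D-H$ has square $-2$ and degree $1$, so it is effective, and $D\cdot(D-H)=-1$.

In general $D$ is effective. Suppose $D\cdot R<0$ for a smooth rational curve $R\not\sim D$, and put $D'=D+(D\cdot R)R$. Then $D'^2=D^2$, so $D'$ or $-D'$ is effective. In the second case $D$ would be a multiple of $R$, hence equal to $R$. So $0<H\cdot D'<H\cdot D$, and \eqref{disc} forces $D'\in\bZ H$. As $D'$ is primitive, $D'=H$ and $D=H+(H\cdot R)R$. Since $H,D$ is a basis, $H\cdot R=1$, and we are in the first case.

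Outside that case, therefore, $D$ is nef or is a smooth rational curve. By \cite{S-D74}, a primitive nef class is free with smooth irreducible general member, unless $D\cdot F=1$ for some $F$ with $F^2=0$. This would give $\Delta=1$.
\end{proof}

The following is Beauville's theorem \cite{Bea04}, as extended in \cite[\S6]{CHNP13}. We recall the proof.

\begin{lem}\label{def}
Let $(Y,C)$ be admissible with $\Delta>0$, and let $S\in|A|$ be smooth. Then $N\to H^2(S,\bZ)$ is a primitive embedding, and deformations of $(Y,C)$ are unobstructed. Every small deformation of $S$ on which $N$ stays algebraic is induced by a deformation of $(Y,C,S)$ through admissible pairs.
\end{lem}

\begin{proof}
A divisor contracted by $\psi$ to a point would lie in the kernel of the form on $N$. So the fibres of $\psi$ have dimension at most one. The Lefschetz theorem for semi-small maps \cite[\S3]{CHNP13} gives primitivity.

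Consider $0\to\Omega^2_X\to T_X(-\log S)\to T_S\to0$. The map $H^1(T_S)\to H^2(\Omega_X^2)$ is dual to the injection $H^1(\Omega^1_X)\to H^1(\Omega^1_S)$. Hence $H^2(T_X(-\log S))=0$, and the image of $H^1(T_X(-\log S))$ in $H^1(T_S)$ is the annihilator of $N$. So deformations of $(X,S)$ map smoothly onto the deformations of $S$ preserving $N$.

Since $H^2(\cO_S(A))=0$, we also get $H^2(T_X)=0$. As $R\phi_*T_X=\ker(T_Y\to\cN_{C/Y})$, deformations of $(Y,C)$ are unobstructed and coincide with those of $X$. Admissibility persists, because a large multiple of $A$ is free and has no higher cohomology.
\end{proof}

\begin{pro}\label{good}
Let $(Y,C)$ be admissible. If $\Delta=0$, then $C$ lies on a smooth member of $|{-}K_Y|$. If $\Delta>0$ and $n\ge2$, then $\Delta\ne1$, and after a small deformation $|A|$ is free and $C$ lies on a Knutsen surface in $|{-}K_Y|$.
\end{pro}

\begin{proof}
Take $S\in|A|$ smooth. If $\Delta=0$, then $E|_S$ is proportional to $H|_S$ by the Hodge index theorem, so $S$ contains no fibre of $E$.

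If $\Delta>0$, Lemma \ref{def} lets us assume $\Pic(S)=N$. Suppose $\Delta=1$. Then $N$ is spanned by an elliptic pencil $F$ and a section $R$, and $H=xF+yR$ with $x\ge2y$. As $H$ is free and big, $y=H\cdot F\ge2$. As $H$ is primitive, $x>2y$. Thus $H$ is ample on $S$, so $S$ embeds in $Y$, and $n=y(x-y)\ge6$. Then $H$ is very ample, so $y\ge3$ and $n\ge12$, which is impossible.

Hence $\Delta\neq1$, and $A|_S$ is free by \cite{S-D74}. Since $H^1(\cO_X)=0$, the system $|A|$ is free. Each fibre of $E$ imposes two conditions on $|A|$, so a very general member contains no fibre. It still has Picard lattice $N$.
\end{proof}

A polarized K3 surface $(S,H)$ is \emph{Brill--Noether general} if $h^0(M)h^0(H-M)<h^0(H)=n+2$ for all $M\ne0,H$. We use the following theorem of Mukai \cite{Mu02}; for the threefolds see also \cite{BKM25}.

\begin{thm}[Mukai]\label{mukai}
A Brill--Noether general K3 surface with ample polarization of degree $2n$ is:
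\begin{itemize}
\item a complete intersection of type $(2,3)$ or $(2,2,2)$, if $n=3$ or $4$;
\item a section of the cone in $\bP^{10}$ over $\bG(1,4)$ by a $\bP^6$ and a quadric, if $n=5$;
\item a transverse linear section of a fixed homogeneous variety $\Sigma_{2n}$, if $6\le n\le9$;
\item a hyperplane section of a smooth $X_{22}$, if $n=11$.
\end{itemize}
For $3\le n\le9$, the threefolds $X_{2n}$ are exactly the smooth threefolds with the same description in a linear space of one more dimension.
\end{thm}

\begin{lem}\label{BN}
Let $S$ be a Knutsen surface with $n\ge3$ and $4\Delta>n^2$. If $S$ is not Brill--Noether general, there is a nef class $M$ such that $H,M$ is a basis of $N$, $0<H\cdot M\le n$, and $h^0(M)h^0(H-M)\ge n+2$.
\end{lem}

\begin{proof}
Write $H=M_1+M_2$ with $M_i\neq0$ and $h^0(M_1)h^0(M_2)\ge n+2$. As $\Delta\ne1$, the system $|H|$ is free. So $h^0(M_i)<n+2$, and both $M_i$ move. Let $M$ be the moving part of the one of smaller degree. Then $M\notin\bZ H$ and $(H\cdot M)^2-2nM^2\le n^2<4\Delta$. Now apply \eqref{disc}.
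\end{proof}

\section{Blow-ups of Fano threefolds of index at least two}

In this section $r\ge2$. Put $\Delta_0=4$ for $\bP^3$, $\Delta_0=9$ for $Q$, and $\Delta_0=(n-1)^2$ for $V_n$. Here and below, an \emph{extension} of $(S,H)$ is a smooth member $Y$ of the given family, together with an anti-canonical divisor isomorphic to $(S,H)$ as a polarized surface.

\begin{pro}\label{ext1}
Let $n\ge2$. A Knutsen surface $S$ has an extension if and only if $\Delta>\Delta_0$. Its extensions then form an irreducible family.
\end{pro}

\begin{proof}
Suppose that $\Delta\le\Delta_0$ and $S\subset Y$. Choose a basis $H,D$ with $0\le j=H\cdot D\le n$. Since $0<j^2-2nD^2\le\Delta_0<4n$, either $D^2=0$ and $0<j\le\sqrt{\Delta_0}$, or $(n,j,D^2)=(5,5,2)$.

If $D^2=0$, then $S$ contains an elliptic curve of degree at most $j$. Degree $1$ is impossible because $|H|$ is free, and degree $2$ is impossible when $H$ is very ample. Degree $3$ is impossible on $Q$, $V_4$ and $V_5$, which are cut out by quadrics and contain no plane. There remains $V_5$ with $(j,D^2)=(4,0)$ or $(5,2)$. By Lemma \ref{curve}, $|H-D|$ then contains a smooth curve of genus $2$ and degree $6$ or $5$. This curve spans at most a $\bP^4$. So it lies in a section of $V_5$ by two hyperplanes, which is a curve of degree $5$ and arithmetic genus $1$. This is a contradiction.

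Now let $\Delta>\Delta_0$. By \eqref{disc},
\begin{equation}\label{noell}
(H\cdot F)^2>\Delta_0\quad\text{for every $F\neq0$ with $F^2=0$.}
\end{equation}
By \cite{S-D74}, $S$ is then a quartic in the case of $\bP^3$. It is a complete intersection of type $(2,3)$ for $Q$ and $V_3$, of type $(2,2,2)$ for $V_4$, and of type $(2,4)$ in $\bP(1,1,1,1,2)$ for $V_2$. In the case of $Q$ the unique quadric through $S$ is smooth, since a plane in it would cut out a cubic curve violating \eqref{noell}. For $V_2$, $V_3$ and $V_4$, take a general quartic, cubic, or pair of quadrics through $S$. The resulting threefold is smooth outside $S$ by Bertini's theorem. It is smooth along $S$ because $S$ is a smooth Cartier divisor on it. Every extension arises in this way, and the choices of coordinates and equations form an irreducible variety.

Consider $V_5$. A nef class $M$ with $0<H\cdot M\le5$ has $M^2=0$ and $H\cdot M=5$, because $\Delta>16$. If $H,M$ is a basis, then $M$ and $H-M$ are elliptic pencils by Lemma \ref{curve}. So $S$ is Brill--Noether general by Lemma \ref{BN}, and it lies in the cone of Theorem \ref{mukai}. Let $P\subset\bP^9$ be the projection of the span $\langle S\rangle\simeq\bP^6$ from the vertex. If $\dim P=6$ and $P$ is transverse to $\bG(1,4)$, we obtain an extension.

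Otherwise, as in \cite[\S5]{ACM17}, $P$ lies in a tangent hyperplane of $\bG(1,4)$. (If $\dim P=5$, use that the dual variety has dimension $6$.) This hyperplane cuts out the lines meeting some plane of $\bP^4$, so it contains a quadric $\bG(1,3)\subset\bP^5$. The cone $\Lambda\simeq\bP^6$ over this $\bP^5$ lies with $\langle S\rangle$ in a hyperplane of $\bP^{10}$, so $\dim(\Lambda\cap\langle S\rangle)\ge3$. In this linear space $S\cap\Lambda$ is cut out by two quadrics. It is not all of $S$, which has codimension four in its span. So it is a curve of degree $4$ and arithmetic genus $1$, contrary to \eqref{noell}.

Finally, the map $S\to\bG(1,4)$ is determined by $(S,H)$ up to $\mathrm{PGL}_5$ \cite[\S2]{DK18}, so the extension is unique.
\end{proof}

\begin{thm}\label{high}
A type with $r\ge2$ is admissible if and only if one of the following holds.
\begin{enumerate}
\item $(d,g)=(2nm,nm^2+1)$ for an integer $0<m<r$, or the type is $V_1(1,1)$.
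\item $n\ge2$, $a>0$, $v>0$, $\Delta>\Delta_0$, condition \eqref{root} fails, and neither $(d,g)$ nor $(a,k)$ equals $(2n+1,n+1)$.
\end{enumerate}
In (1) the admissible curves are the smooth complete intersections of members of $|mH|$ and $|rH|$, respectively of two members of $|H|$.
\end{thm}

\begin{proof}
The complete intersections in (1) are admissible. Indeed $v>0$, and an $A$-negative curve would lie on the transforms of both surfaces, which are disjoint.

Let $(Y,C)$ be admissible with $\Delta=0$, and take $S\supset C$ as in Proposition \ref{good}. The class $H|_S$ is primitive: otherwise $n=4$ and $H|_S$ is twice a class of square $2$, which is not very ample. So $C\sim mH$ on $S$, with $m<r$ by \eqref{pos}. As $H^1(Y,(m-r)H)=0$, the curve is a complete intersection.

Let $\Delta>0$ and $n=1$. From $(4-d)^2>2v\ge4$ and $a>0$ we get $d=1$ and $g\le1$. If $g=0$, then on a smooth $S\in|A|$ the class $H-E$ has square $-2$ and degree $1$, so it is effective. But $A\cdot(H-E)=-1$, a contradiction. If $g=1$, then $h^0(C,H)=1$, so $C$ lies on two members of $|H|$. By degree it is their intersection.

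Let $\Delta>0$ and $n\ge2$. The conditions in (2) are necessary by \eqref{pos}, Propositions \ref{good} and \ref{ext1}, and Lemma \ref{curve} applied to $E$ and $A$. Conversely, they imply $\Delta>n$, so a Knutsen surface exists. It has an extension by Proposition \ref{ext1}. By Lemma \ref{curve}, it contains a smooth irreducible curve of class $E$, and $A$ is nef on it. So the type is admissible.
\end{proof}

There are 11 types in (1). In (2) there are $36$, $34$, $27$, $17$, $9$ and $4$ types on $\bP^3$, $Q$, $V_5$, $V_4$, $V_3$ and $V_2$, respectively.

\begin{rem}\label{r41}
Case 41 starts with $V_4(11,8)$, for which $\Delta=9$. On the Knutsen surface, $E-H$ is the class of a plane cubic. So this surface is not an intersection of three quadrics, as is required in \cite[Prop.~4.1]{ACM17}. By Theorem \ref{high} the type is not admissible.
\end{rem}

\section{Blow-ups of index one Fano threefolds}

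In this section $r=1$, so that $H=A+E$ and $k=n+g-d$.

\begin{thm}\label{one}
The type $X_{2n}(d,g)$ is admissible if and only if
\begin{equation}\label{BNineq}
k\ge2\quad\text{and}\quad (g+1)(k+1)\le n+1 .
\end{equation}
\end{thm}

\begin{proof}
Let $(Y,C)$ be admissible. Then $k\ge2$ by \eqref{pos}. Since $a\le2n-1$ and $\Delta=a^2-2nv\ge0$, the case $n=1$ is impossible. The case $n=2$ forces $\Delta=1$, which Proposition \ref{good} excludes. So $n\ge3$, and we may assume that $C$ lies on a smooth hyperplane section $S$.

We now use an argument of Mukai. By the Noether--Lefschetz theorem, a very general hyperplane section $S'$ has Picard group $\bZ H$. By \cite{Laz86}, every line bundle $L$ on the smooth curve $\Gamma=S\cap S'$ of genus $n+1$ satisfies $h^0(L)h^1(L)\le n+1$. Take $L=\cO_\Gamma(C)$. Then $h^0(L)\ge h^0(S,C)=g+1$ and $h^1(L)=h^0(\Gamma,H-C)\ge k+1$. This proves \eqref{BNineq}.

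Conversely, assume \eqref{BNineq}. Then $n\ge3$ and $0<a,d<2n$. We claim that $4\Delta>n^2$ and $\Delta>n$. If $g=0$, this follows from $\Delta>4n$. If $g=1$, then $n\ge5$, $\Delta=d^2$ and $d>n/2$. The remaining types are $X_{16}(8,2)$, $X_{18}(9,2)$, $X_{22}(10,2)$, $X_{22}(11,2)$ and $X_{22}(12,3)$, and they have $\Delta\ge32$.

Hence a Knutsen surface $S$ exists. By Lemma \ref{curve}, $E$ and $A$ are classes of smooth irreducible curves of genera $g$ and $k$, and $A$ is nef. A class $M$ as in Lemma \ref{BN} is congruent to $\pm E$ modulo $H$, so by degree it equals $E$ or $A$. But $h^0(E)h^0(A)=(g+1)(k+1)\le n+1$. Thus $S$ is Brill--Noether general (compare \cite[Thm.~3.2]{Knu13}). It has an extension by Theorem \ref{mukai}, using Bertini's theorem as in Proposition \ref{ext1} when $n\le 9$.
\end{proof}

This gives $37$, $13$, $4$ and $1$ types of genus $0$, $1$, $2$ and $3$, so 55 in all.

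\begin{pro}\label{ext2}
For each of these types, the extensions of a Knutsen surface $S$ form an irreducible family.
\end{pro}

\begin{proof}
For $n=3,4$, the extensions are obtained by lifting the equations of $S$. For $n=5$, the map $S\to\bG(1,4)$ is unique up to $\mathrm{PGL}_5$ \cite[\S2]{DK18}. One then chooses successively a lift to the cone (a section of $H$), a $\bP^7$ through $\langle S\rangle$, and a quadric in it containing $S$. For $6\le n\le9$, any two projectively equivalent K3 linear sections of $\Sigma_{2n}$ differ by an automorphism of $\Sigma_{2n}$ \cite[Thm.~0.2]{Mu88}. So one only chooses a $\bP^{n+2}$ through $\langle S\rangle$. All these parameter spaces are irreducible.

Let $n=11$. A very general polarized K3 surface of degree 22 has a unique extension, by Mukai's theory; see \cite{BKM25} and \cite[Lem.~4.4]{KLPZ26}. We show that uniqueness specializes (compare \cite[Thm.~4.1]{KLPZ26}). Let $Y_1,Y_2$ be extensions of $S$. By \cite{Bea04}, both follow any small deformation of $(S,H)$. Choose a very general curve of such deformations and make a finite base change. We get smooth projective families $(\mathcal Y_i,\mathcal S_i)$ over a curve germ, which have central fibres $(Y_i,S)$ and are isomorphic away from them.

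The pairs $(\mathcal Y_i,\mathcal S_i+Y_i)$ have normal crossings and trivial log canonical class. Their log volume forms differ by a function on the base. This function is a unit, because each $Y_i$ has non-negative log discrepancy for the other pair. So $Y_2$ is a log canonical place of the first pair, with centre $Y_1$ or $S$. In the second case it is a monomial valuation along $S$, so $Y_2$ is birational to $S\times\bP^1$. This is impossible, as $Y_2$ is rationally connected. Thus the families are isomorphic in codimension one. Both are anti-canonically polarized, so they are isomorphic.
\end{proof}

\section{Families of blow-ups}

\begin{thm}\label{irr}
For each admissible type, the moduli stack $\mathcal P$ of admissible pairs is irreducible and dominates the moduli stack of $Y$.
\end{thm}

\begin{proof}
This is clear for the complete intersections of Theorem \ref{high}(1). So assume $n\ge2$ and $\Delta>0$. By Lemma \ref{def}, $\mathcal P$ is smooth, and we show that it is connected.

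The rank two lattice $N$ has a unique primitive embedding in the K3 lattice up to isometry, and its complement contains a hyperbolic plane. So the moduli space $\mathcal K$ of $N$-polarized K3 surfaces with $H$ ample is irreducible \cite[\S5]{Do96}. Fix a component of $\mathcal P$, and consider the smooth surfaces $C\subset S\in|{-}K_Y|$ with $(Y,C)$ in that component. By Proposition \ref{good} and Lemma \ref{def}, they fill a constructible subset of $\mathcal K$ with non-empty interior. Hence a very general $S\in\mathcal K$ arises from every component.

Every automorphism of this $(S,H)$ fixes the class $E$. Indeed, it acts by $\pm1$ on the transcendental lattice. If it were non-trivial on $N$, it would be an involution of the unimodular lattice $H^2(S,\bZ)$ with an eigenlattice of rank one. This eigenlattice would be $\bZ H$ or $H^\perp\cap N$, and its generator would have square $\pm2$. That contradicts $n\ge2$ or the ampleness of $H$.

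So the pairs giving rise to $S$ are obtained by choosing an extension of $(S,H)$ and a smooth curve in one fixed linear system on $S$. All these pairs are admissible, and they form an irreducible family by Propositions \ref{ext1} and \ref{ext2}. Thus $\mathcal P$ is connected.

We turn to dominance. Put $\cN=\cN_{C/Y}$. The map to the moduli of $Y$ is smooth where $H^1(\cN)=0$. If $H^1(\cN)\ne0$, there is a non-zero map from $\cN\otimes K_C^{-1}\simeq\cN^\vee(-K_Y)$ to $\cO_C$. This bundle is nef because $A|_E$ is nef. So the map is onto, and it defines a section of $E\to C$ contracted by $\psi$. The fibres of $\psi$ have dimension at most one and $R^1\psi_*\cO_X=0$, so $g=0$.

Let $g=0$. We may assume $r\le2$, and then $d<2n$ because $v>0$. Over the deformation space $B$ of $Y$, the Hilbert scheme has dimension at least $\dim B+\chi(\cN)=\dim B+rd$ at $[C]$. If it does not dominate $B$, then $C$ moves on $Y$ in an irreducible family of dimension greater than $rd$. These curves do not cover $Y$, since a general one would then be free and the dimension would be at most $rd$. So they sweep out a surface $T$. Infinitely many of them pass through $rd$ general points of $T$, so on a resolution of $T$ a general one has self-intersection at least $rd$. The Hodge index theorem gives $d^2\ge rd\,(H^2\cdot T)\ge2nd$, a contradiction.
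\end{proof}

\begin{lem}\label{const}
Being weak Fano of Picard number two with small anti-canonical map is an open condition in smooth projective families. On this open set the type of $\phi^+$ is locally constant.
\end{lem}

\begin{proof}
The morphism $\psi$ extends to the family, and the dimension of its exceptional locus is upper semicontinuous. A flopping curve is isolated and its normal bundle has Euler characteristic $0$. So it deforms to all nearby fibres, which are therefore not Fano. The flop extends to the family by \cite[Thm.~11.10]{KM92}, and $\phi^+$ extends with constant type by \cite[Thm.~3.47]{Mo82}.
\end{proof}

\begin{thm}\label{small}
For the 144 types in Table 2, a general admissible pair has $X$ weak Fano with $\psi$ small. For the 49 types in Table 1, no pair has this property.
\end{thm}

\begin{proof}
By \cite{MM81}, $X$ can be Fano exactly for the 31 types in the first row of Table 1. For these, Theorem \ref{irr} and Lemma \ref{const} exclude a small contraction. For the ten types with $\Delta=0$, the transform of the member of $|mH|$ through $C$ is contracted.

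For the other types take a very general pair, so that $|A|$ is free and contains a Knutsen surface $S$. Since $N=\bZ A\oplus\bZ H$, the generator of $A^\perp$ has square $-v\Delta/\gcd(v,a)^2$. This equals $-2$ exactly for the eight types in the second row of Table 1. For them every smooth member of $|A|$ contains a contracted curve, so $\psi$ is divisorial. By Theorem \ref{irr} and Lemma \ref{const} it is never small.

For the remaining 144 types, $A|_S$ is ample, and we conclude as in \cite{CLM19} and \cite{CM26}. A contracted divisor would restrict to a non-zero effective class on $S$ orthogonal to $A$, which is impossible.
\end{proof}

A weak Fano $X$ of Picard number two has only one $K$-negative extremal ray, so it determines $(Y,C)$. This completes the proof of Theorem \ref{main1}.

\begin{rem}
The links exist on a general $Y$, but not always on every $Y$. Let $Y=X_{10}\subset\bP^7$ be a double cover of $V_5$, given by projection from a point $p$, and let $C\subset Y$ be an elliptic quartic. There is no elliptic quartic on $V_5$: being cut out by quadrics it would be admissible, contrary to Theorem \ref{high}. So $p\in\langle C\rangle$, and $C$ is the preimage of a conic. The lines of $V_5$ meeting this conic give infinitely many $A$-trivial curves on $X$, so $\psi$ is not small.
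\end{rem}

\section{The Sarkisov links}

From now on $X$ is weak Fano and $\psi$ is small. The flop preserves the lattice $N$, the class $A$ and the Hodge number $h=h^{1,2}(X)=h^{1,2}(Y)+g$, see \cite{Ko89}. We recall the values
$$\begin{array}{c|cccccccc}
Y&\bP^3,Q,V_5,X_{22}&V_4,X_{18}&X_{16}&V_3,X_{14}&X_{12}&V_2,X_{10}&X_8\\ \hline
h^{1,2}(Y)&0&2&3&5&7&10&14
\end{array}$$
The next lemma is a lattice form of Takeuchi's method \cite{Tak89}.

\begin{lem}\label{num}
Let $v\ge4$. According to the type of $\phi^+$, the following hold.
\begin{itemize}
\item $\mathrm{E1}$: the type of $X^+$ is in Table 2, has the same $(v,\Delta,h)$, and $v\mid a+a^+$.
\item $\dP_m$: $m\le6$, $\Delta=m^2$ and $v\mid a+m$.
\item $\CB_b$: $\Delta+2v=(12-b)^2$ and $v\mid a+12-b$.
\item $\mathrm{E2}$, $\mathrm{E3/4}$, $\mathrm{E5}$: $\Delta=2v+c^2$ and $v\mid a+c$, where $c=4,2,1$, respectively. For $\mathrm{E2}$, moreover, $Y^+=X_{v+8}$ and $h=h^{1,2}(Y^+)$.
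\end{itemize}
\end{lem}

\begin{proof}
Let $D$ be the exceptional divisor of $\phi^+$ if it is contracted to a point, and the pull-back of the ample generator of $\Pic(Y^+)$ otherwise. Write $D=xA-tH$ in $N$. Then $t>0$, since $D$ is positive and $H$ is negative on the flopped curves. In $N$ we have
\begin{equation}\label{link}
v\mid A\cdot D+ta,\qquad (A\cdot D)^2-vD^2=t^2\Delta .
\end{equation}
The pair $(A\cdot D,D^2)$ equals $(a^+,2n^+)$, $(m,0)$, $(12-b,2)$ or $(c,-2)$ in the four cases. So it suffices to show that $t=1$. For E2 this also shows that $A+2D$ is primitive, so that $Y^+$ has index one.

In the first three cases $t$, which is the index of $\bZ A+\bZ D$ in $N$, is the length of the extremal ray. By \cite{Mo82} the length is $1$, with $m\le6$ in the second case, apart from three exceptions. A $\bP^2$-bundle has $\Delta=9$ and $h=0$. A $\bP^1$-bundle has $2\Delta+v=72$ and $h=0$. A quadric bundle has $\Delta=16$ and $8\mid v$, because $A=2L+jD$ gives $v=8L^3+24j$. None of these occurs in Table 2.

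In the last case $t^2\Delta\le2v+16$. All entries of Table 2 have $4\Delta>2v+16$, except $V_2(1,0)$, where equality holds. There $t=2$ and $c=4$ would give $10\mid18$ in \eqref{link}.
\end{proof}

The open cases require one more constraint. Let $e=H^3-\widetilde H^3$ be the \emph{defect} of the flop, where $\widetilde H$ is the transform of $H$ on $X^+$.

\begin{lem}\label{lines}
For each family $X_{2n}$ with $n\ge3$ there is an integer $\mu\ge0$ with the following property. If $Y=X_{2n}$ and $d\ge2$, then
$$e=\mu d+\sum_{j\ge2}n_jj^3$$
for some integers $n_j\ge0$.
\end{lem}

\begin{proof}
The Hilbert scheme of lines on $Y$ has pure dimension one \cite[\S2.2]{KPS18}, which is the expected dimension. So it is a local complete intersection and varies flatly with $Y$. Let $q\colon\mathcal L\to Y$ be the universal line, and define $\mu$ by $q_*[\mathcal L]=\mu H$. Then $\mu$ depends only on $n$.

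As $A$ is nef, a line that meets $C$ does so in a single reduced point, and its transform is contracted by $\psi$. So $Z=q^{-1}(C)$ is finite. Since $\mathcal L$ is Cohen--Macaulay and $C$ is locally defined by two equations, $Z$ has length $\mu d$.

The scheme $Z$ is the Hilbert scheme of curves $\Gamma\simeq\bP^1$ in $X$ with $H\cdot\Gamma=E\cdot\Gamma=1$. Indeed, a family of such curves gives a family of lines, on which $E$ cuts out a section mapping to $C$. Conversely, on a family of lines with such a section, the ideal of $C$ generates the ideal of the section by Nakayama's lemma. So the family lifts uniquely to $X$.

We now use the standard local description of flops; see \cite[p.~679]{Fr86} and \cite[\S1]{Wi99}. A small analytic neighbourhood of the flopping curves has a deformation over a disc in which these curves split into disjoint $(-1,-1)$-curves. The flop deforms along with it, and the change in the cubic form stays constant. A $(-1,-1)$-curve of $H$-degree $j$ contributes $j^3$ to the defect. So $e=\sum_{j\ge1}n_jj^3$, where $n_j$ is the number of such curves in a nearby fibre.

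It remains to compute $n_1$. Curves of degree one cannot break, so their relative Douady space is finite over the disc, with central fibre $Z$. Near $[\Gamma]$ it is defined by $h^1(\cN_{\Gamma/X})$ equations in $h^0(\cN_{\Gamma/X})+1$ variables, and $\chi(\cN_{\Gamma/X})=0$. Hence it is flat over the disc, and $n_1=\operatorname{length}Z=\mu d$.
\end{proof}

\begin{thm}\label{links}
The type of $\phi^+$ is the one given in Table 2.
\end{thm}

\begin{proof}
By Theorem \ref{irr} and Lemma \ref{const}, it suffices to treat one $X$ of each type.

If $v=2$, take $X$ with $|A|$ free. Then $X'$ is a double cover of $\bP^3$, with involution $\iota$. The class $H+\iota^*H$ is a multiple of $A$, so $\iota$ induces the flop and $X^+\simeq X$.

If $v\ge4$, we compare the conditions of Lemma \ref{num} with the values of $\Delta$ in Table 2. They leave only the stated possibility, except for five types:
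$$\begin{array}{c|c|c}
\text{type}&\text{E1 possibility}&\text{other possibility}\\ \hline
V_3(5,1)&X_{14}(5,1)&\dP_5\\
V_5(12,7)&V_5(12,7)\ \text{(case 69)}&\mathrm{E2}\\
X_{16}(6,1)&X_{16}(6,1)\ \text{(case 59)}&\dP_6\\
X_{22}(10,2)&X_{22}(10,2)\ \text{(case 61)}&\CB_4\\
X_{18}(6,1)&X_{18}(6,1)\ \text{(case 80)}&\dP_6
\end{array}$$
The type $X_{14}(5,1)$ can only be linked to $V_3(5,1)$. Reversing this link settles the first row.

Suppose that the E1 possibility holds in the second row. Then $H^+=4A-H$, where $H^+$ is the hyperplane class of $Y^+$. Put $D=H^+-A=5H-3E$. Since $\deg\cN_{C/Y}=36$, we have
$$\chi(X,D)=\chi(\cO_Y(5))-\sum_{i=0}^2\chi\big(\mathrm{Sym}^i\cN_{C/Y}^\vee\otimes\cO_C(5)\big)=181-(54+72+54)=1 .$$
The group $H^2(X,D)$ is dual to $H^1(X,-H^+)$, which vanishes because $H^+$ is the class of a prime divisor. So $D$ is effective. But its push-forward to $Y^+=V_5$ is $-H^+$, a contradiction.

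For the last three rows we use Lemma \ref{lines}. In an E1-E1 link we have $\widetilde H=xA-H^+$ with $x=(a+a^+)/v$. Hence
$$e=\frac{2n}{r}+\frac{2n^+}{r^+}-x^3v+3x^2a^+-6xn^+ .$$
The links from $X_{16}(3,0)$, $X_{22}(4,0)$ and $X_{18}(3,0)$ have already been determined, and their defects are $12$, $8$ and $9$. Since $Y$ contains lines and they sweep out a surface, $\mu>0$. Lemma \ref{lines} therefore gives $\mu=4$, $2$ and $3$ on $X_{16}$, $X_{22}$ and $X_{18}$; these are the classical values, see \cite[\S4.2]{IP99}.

The E1 possibilities in cases 59, 61 and 80 have $e=42$, $80$ and $12$. So $e-\mu d$ would equal
$$42-24=18,\qquad 80-20=60,\qquad 12-18=-6 .$$
None of these numbers is a sum of cubes of integers $j\ge2$. Hence the other possibility holds in each case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Table 2 contains 65 types linked to themselves and 19 pairs of distinct types linked to each other. These 84 links are the cases of \cite[Table E1-E1]{CM13} not listed in the corollary. Each is realized by one irreducible family by Theorems \ref{irr} and \ref{small}.
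\end{proof}

\begin{rem}\label{r69}
For case 69, the proof in \cite{ACM17} constructs $X$ and shows that $\psi$ is small, but does not identify $\phi^+$. The link is in fact the inverse of Takeuchi's link from a point of $X_{12}$ \cite{Tak89}. Thus case 1 of the E1-E2 table, marked as not realizable in \cite{CM24}, is realizable.
\end{rem}

\section{Appendix}

The tables list the solutions of Theorems \ref{high} and \ref{one}. In Table 2, a type standing alone is linked to a pair of the same type. The symbol $\lk$ joins the two sides of any other E1-E1 link, and $\to$ gives $\phi^+$ when it is not of type E1. The number in brackets is $\Delta$.

{\small
\begin{longtable}{|p{2.4cm}|p{9.4cm}|}
\caption{Admissible types without a flop}\\ \hline
General $X$ is Fano (31) &
$\bP^3$: $(1,0)$, $(2,0)$, $(3,0)$, $(4,0)$, $(3,1)$, $(4,1)$, $(5,1)$, $(5,2)$, $(6,3)$, $(6,4)$, $(7,5)$, $(9,10)$;\newline
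$Q$: $(1,0)$, $(2,0)$, $(3,0)$, $(4,0)$, $(4,1)$, $(5,1)$, $(6,2)$, $(8,5)$;\newline
$V_5$: $(1,0)$, $(2,0)$, $(3,0)$, $(5,1)$; $V_4$: $(1,0)$, $(2,0)$, $(4,1)$;\newline
$V_3$: $(1,0)$, $(3,1)$; $V_2(2,1)$; $V_1(1,1)$\\ \hline
Divisor to a curve (8) &
$\bP^3(7,6)$, $\bP^3(10,12)$, $Q(5,2)$, $Q(10,8)$, $V_5(8,3)$, $V_4(6,2)$, $V_3(4,1)$, $V_2(2,0)$\\ \hline
Divisor to a point (10) &
$\bP^3$: $(4,3)$, $(8,9)$, $(12,19)$; $Q$: $(6,4)$, $(12,13)$;\newline
$V_n(2n,n+1)$ for $1\le n\le5$\\ \hline
\end{longtable}

\begin{longtable}{|c|p{11.2cm}|}
\caption{The 144 types with a flop, and their links}\\ \hline
$v$ & Links\\ \hline\hline
2 &
$\bP^3$: $(8,2)$, $(9,6)$, $(10,10)$, $(11,14)$;\newline
$Q$: $(9,2)$, $(10,5)$, $(11,8)$, $(12,11)$, $(13,14)$;\newline
$V_5$: $(9,0)$, $(10,2)$, $(11,4)$, $(12,6)$, $(13,8)$;\newline
$V_4$: $(7,0)$, $(8,2)$, $(9,4)$, $(10,6)$; $V_3$: $(5,0)$, $(6,2)$; $V_2(3,0)$;\newline
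$X_{2n}(n+g-2,g)$ for $n\ge\max(3,3g+2)$ (18 types)\\ \hline
4 &
$\bP^3(8,3)$ [48], $\bP^3(10,11)$ [20], $Q(8,0)$ [76], $Q(10,6)$ [40], $V_5(10,3)$ [60], $V_4(8,3)$ [32], $X_{10}(2,0)$ [24], $X_{14}(4,0)$ [44], $X_{18}(6,0)$ [72], $X_{22}(8,0)$ [108];\newline
$\bP^3(9,7)\lk X_{12}(3,0)$ [33], $Q(9,3)\lk X_{16}(5,0)$ [57], $V_5(9,1)\lk X_{22}(9,1)$ [81], $V_4(7,1)\lk X_{18}(7,1)$ [49], $V_3(5,1)\lk X_{14}(5,1)$ [25];\newline
$Q(11,9)\to\dP_5$ [25], $V_5(11,5)\to\CB_5$ [41], $V_5(12,7)\to\mathrm{E2}$ [24], $X_8(1,0)\to\CB_7$ [17], $X_{16}(6,1)\to\dP_6$ [36], $X_{22}(10,2)\to\CB_4$ [56]\\ \hline
6 &
$\bP^3(7,0)$ [57], $Q(9,4)$ [45], $V_5(8,0)$ [84], $V_4(7,2)$ [33], $X_{10}(1,0)$ [21], $X_{16}(4,0)$ [48], $X_{22}(7,0)$ [93];\newline
$\bP^3(8,4)\lk V_5(10,4)$ [40], $Q(8,1)\lk X_{22}(8,1)$ [64], $Q(10,7)\lk X_{12}(2,0)$ [28], $V_5(9,2)\lk X_{18}(5,0)$ [61];\newline
$\bP^3(9,8)\to\dP_5$ [25], $V_4(6,0)\to\CB_4$ [52], $V_3(4,0)\to\mathrm{E2}$ [28], $X_{14}(3,0)\to\CB_5$ [37], $X_{18}(6,1)\to\dP_6$ [36]\\ \hline
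8 &
$\bP^3(8,5)$ [32], $V_5(8,1)$ [64], $X_{14}(2,0)$ [32], $X_{22}(6,0)$ [80];\newline
$\bP^3(7,1)\lk X_{22}(7,1)$ [49], $Q(8,2)\lk X_{18}(4,0)$ [52], $V_5(9,3)\lk X_{16}(3,0)$ [41];\newline
$\bP^3(9,9)\to\mathrm{E5}$ [17], $Q(9,5)\to\CB_5$ [33], $V_4(6,1)\to\dP_6$ [36], $X_{12}(1,0)\to\dP_5$ [25]\\ \hline
10 &
$Q(8,3)$ [40], $X_{18}(3,0)$ [45];\newline
$\bP^3(7,2)\lk V_4(5,0)$ [41], $V_5(7,0)\lk X_{22}(5,0)$ [69];\newline
$\bP^3(8,6)\to\mathrm{E3/4}$ [24], $Q(7,0)\to\CB_3$ [61], $Q(9,6)\to\mathrm{E5}$ [21], $V_5(8,2)\to\CB_4$ [44], $V_3(3,0)\to\mathrm{E5}$ [21], $V_2(1,0)\to\dP_3$ [9], $X_{14}(1,0)\to\CB_5$ [29], $X_{16}(2,0)\to\dP_6$ [36]\\ \hline
12 &
$X_{22}(4,0)$ [60];\newline
$\bP^3(7,3)\lk X_{16}(1,0)$ [33], $Q(7,1)\lk V_5(7,1)$ [49];\newline
$\bP^3(8,7)\to\dP_4$ [16], $Q(8,4)\to\mathrm{E3/4}$ [28], $V_4(5,1)\to\mathrm{E5}$ [25], $X_{18}(2,0)\to\CB_4$ [40]\\ \hline
14 &
$V_5(6,0)$ [56]; $Q(7,2)\lk X_{18}(1,0)$ [37];\newline
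$\bP^3(6,0)\to\mathrm{E2}$ [44], $\bP^3(7,4)\to\dP_5$ [25], $V_5(7,2)\to\mathrm{E5}$ [29], $V_4(4,0)\to\mathrm{E3/4}$ [32], $V_3(2,0)\to\dP_4$ [16], $X_{22}(3,0)\to\CB_3$ [53]\\ \hline
16 &
$Q(6,0)\lk X_{22}(2,0)$ [48];\newline
$\bP^3(6,1)\to\dP_6$ [36], $Q(7,3)\to\dP_5$ [25], $V_5(6,1)\to\mathrm{E3/4}$ [36]\\ \hline
18 &
$V_5(5,0)\lk X_{22}(1,0)$ [45];\newline
$\bP^3(6,2)\to\CB_4$ [28], $Q(6,1)\to\dP_6$ [36], $V_4(3,0)\to\dP_5$ [25]\\ \hline
22 &
$\bP^3(5,0)$ [33]; $Q(5,0)\to\CB_3$ [37], $V_5(4,0)\to\dP_6$ [36]\\ \hline
\end{longtable}
}

\end{document}
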